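\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thrm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dinv}{\mathrm{dinv}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The size and generic character of the diagonal coinvariants
of $G(m,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the bigraded character of the ring of diagonal
coinvariants of $G(m,p,n)$ on every generic weight space of the
diagonal subgroup. These weight spaces make up all but a fraction
$2n^2p/m$ of the ring. We also bound the whole ring from above for all
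$m,p,n$. The resulting formula for the dimension is asymptotically
exact as $m/p\to\infty$, and it exceeds the dimensions of the known
Cherednik algebra quotients by a factor which is exponential in $n$.
The largest rate of this excess, over all irreducible complex
reflection groups, is $2/(e\log 2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{gordon}
Let $W\subset GL(\h)$ be a complex reflection group. It acts on
$\h\oplus\h^*$, and its ring of diagonal coinvariants is the
finite-dimensional bigraded algebra
$$D_W=\C[\h\oplus\h^*]\big/\langle\C[\h\oplus\h^*]^W_+\rangle .$$
The basic problem, which goes back to Haiman \cite{Ha1}, is to find
the dimension and the character of $D_W$. Haiman \cite{Ha2} solved it
for the symmetric group $S_n$, where the dimension is $(n+1)^{n-1}$.
For a Coxeter group of rank $n$ with Coxeter number $h$, Gordon used
the rational Cherednik algebra to construct a quotient of $D_W$ of
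dimension $(h+1)^n$. We will need his result in type $A$, in the
following form.

\begin{thrm}\cite{Go}
The $S_n$--module $D_{S_n}$ has a quotient isomorphic to the tensor
product of the sign representation $\e$ with the permutation
representation on parking functions of length $n$.
\end{thrm}

\subsection{}
Vale \cite{Va} carried Gordon's method over to $G(m,p,n)$, $m\neq p$,
and obtained a quotient of dimension $(m(n-1)+m/p+1)^n$. Further
quotients were constructed in \cite{Gr1} and \cite{GG}. The best
general bound is due to Griffeth \cite{Gr2}: if $W$ is irreducible of
rank $n$ and contains $N$ reflections, then
$$\dim D_W\ge (g+1)^n,\qquad g=2N/n .$$
He proposed that the difference between the two sides should be of
much smaller order than $(g+1)^n$. In type $B_n$, Ajila and Griffeth
\cite{AG} showed that the difference is positive for $n\ge4$ and grows
at least quadratically. All of these results describe quotients of
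$D_W$. Our subject is the ring $D_W$ itself.

\subsection{}\label{defs}
Let $W=G(m,p,n)$ and $d=m/p$. Write
$S=\C[\h\oplus\h^*]=\C[x_1,\dots,x_n,y_1,\dots,y_n]$ and
$$u_i=x_iy_i,\qquad R=\C[u_1,\dots,u_n],\qquad
\pi_r=u_1^r+\dots+u_n^r\quad(r\ge1).$$
A \emph{weight} is an element $\lambda\in\Z^n$. The algebra $S$ is a
free $R$--module on the monomials
$$z^\lambda=\prod_{\lambda_i\ge0}x_i^{\lambda_i}
\prod_{\lambda_i<0}y_i^{-\lambda_i}.$$
Let $(|\lambda|_+,|\lambda|_-)$ be the bidegree of $z^\lambda$. The
\emph{colour} of $\lambda$, and of the elements of $Rz^\lambda$, is
the class of $\lambda$ in $(\Z/m)^n$. The group $G(m,1,n)$ normalises
$W$, so it acts on $D_W$, and the decomposition
$D_W=\bigoplus_cD_W(c)$ by colour is the decomposition under its
diagonal subgroup. Call a weight or a colour \emph{generic} if each
entry is congruent modulo $d$ to one of $n,n+1,\dots,d-n$. Let
$D_W^{\gen}$ be the sum of the $D_W(c)$ with $c$ generic.

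Fix a weight $\lambda$. An index $i$ is on the \emph{positive side},
with \emph{height} $h_i=\lambda_i$, if $\lambda_i\ge0$. Otherwise it
is on the \emph{negative side}, with height $h_i=-\lambda_i-1$. It is
a \emph{root} if $h_i<m$, and $k=k(\lambda)$ denotes the number of
roots. Ordering pairs lexicographically, put, for each non-root $i$,
\begin{align*}
U(i)&=\{\,l\text{ on the side of }i : (h_l,l)\ge(h_i,i)\,\},\\
N(i)&=\{\,j\text{ on the side of }i : (h_i-m,i)<(h_j,j)<(h_i,i)\,\},
\end{align*}
and define
\begin{equation}\label{fdef}
w_i=|N(i)|,\qquad f_i=\sum_{l\in U(i)}\prod_{j\in N(i)}(u_l-u_j),
\qquad Q_\lambda=R/\langle\pi_1,\dots,\pi_k,\ f_i\ (i\text{ a
non-root})\rangle .
\end{equation}
An integer $s$ with $0<s<p$ is \emph{bad} for $\lambda$ if all heights
on the positive side are at least $sd$ and all heights on the negative
side are at least $m-sd$. The weight is \emph{admissible} if no
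integer is bad for it. When $p=1$ every weight is admissible.

Finally, let $\theta=\theta(z)$ be the power series with
$\theta=ze^{p\theta}$, put
$H(i,j)=(e^{-i\theta}+e^{-j\theta}-1)^{-1}$, and let $a_{n,p}$ be the
coefficient of $z^n/n!$ in
\begin{equation}\label{egf}
H(p,p)-\sum_{s=1}^{p-1}H(p-s,s)+\sum_{s=1}^{p-2}H(p-s-1,s).
\end{equation}

\subsection{}\label{main}
Hilbert series are written in variables $q,t$. We put $v=qt$,
$[r]=1+v+\dots+v^{r-1}$ and $[r]!=[1]\cdots[r]$. If
$\Sigma\subset S_n$ is a Young subgroup, call $\lambda$
\emph{$\Sigma$--sorted} if, within each block of $\Sigma$, the
positive side comes first and the heights on each side weakly
decrease. Our main result is the following.

\begin{thrm}
Let $W=G(m,p,n)$ and $d=m/p$.
\begin{enumerate}
\item $\dim D_W\le a_{n,p}\,d^n$.
\item If $d\ge2n$ then $\dim D_W^{\gen}=a_{n,p}\,(d-2n+1)^n$.
\item $D_W$ has a filtration by $R$--submodules, indexed by the
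admissible weights, in which the subquotient at $\lambda$ is generated
by $z^\lambda$ and is a quotient of $Q_\lambda$. If $\lambda$ is
generic, this subquotient is $Q_\lambda$. The algebra $Q_\lambda$ is
either zero or a complete intersection.
\item Let $c$ be a generic colour fixed by a Young subgroup $\Sigma$.
The subspace of $D_W(c)$ on which $\Sigma$ acts by the sign character
has Hilbert series
$$\sum_\lambda q^{|\lambda|_+}t^{|\lambda|_-}\,[k(\lambda)]!
\prod_{i\text{ non-root}}[w_i]\ \prod_O\frac{v^{\binom{|O|}2}}{[\,|O|\,]!}.$$
Here $\lambda$ runs over the admissible $\Sigma$--sorted weights of
colour $c$, and $O$ runs over the orbits on $\{1,\dots,n\}$ of the
stabiliser of $\lambda$ in $\Sigma$.
\end{enumerate}
\end{thrm}

The modules induced from the characters $c\otimes\e$ span the
representation ring of $G(m,1,n)$. Hence (4) determines $D_W^{\gen}$
as a bigraded $G(m,1,n)$--module, and in particular as a $W$--module.
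A closed form for $p=1$ is given in Section \ref{nabla}.

For $d\ge 2n$, parts (1) and (2) give
$$a_{n,p}\,(d-2n+1)^n\le\dim D_W\le a_{n,p}\,d^n,\qquad
\frac{\dim D_W^{\gen}}{\dim D_W}\ge1-\frac{2n^2}{d}.$$
For instance, $a_{n,1}=2,10,80,878$ for $n=1,2,3,4$. The corresponding
leading coefficients in Griffeth's bound are $(n+1)^n=2,9,64,625$, and
those in Vale's are $n^n=1,4,27,256$.

\subsection{}\label{growth}
The gap widens with the rank, and we can say how large it becomes.

\begin{cor}
Let $\rho=2/(e\log2)=1.0614\ldots$. There are absolute constants
$C_1,C_2>0$ with the following properties.
\begin{enumerate}
\item Every irreducible complex reflection group $W$ of rank $n$
satisfies
$$\dim D_W\le C_2\sqrt n\,\rho^n(g+1)^n.$$
\item If $W=G(m,1,n)$ with $m\ge4n^2$, then
$\dim D_W\ge C_1\sqrt n\,\rho^n(g+1)^n$.
\item For any sequence of groups $W=G(m,p,n)$ with $n\to\infty$ and
$m/n\to\infty$, the case $p=m$ included,
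$(\dim D_W)^{1/n}/(g+1)\to\rho$.
\end{enumerate}
\end{cor}

So the estimate $(g+1)^n$ is always correct to within about six per
cent per unit of rank. In the range (3), however, the quotients of
\cite{Va}, \cite{GG} and \cite{Gr2} are an exponentially small part of
$D_W$.

\subsection{}
The proof starts from the fact that $u_i^n=0$ in $D_W$. Modulo $u^n$,
a generic isotypic component of $\C[x,y]$ splits into functions on two
planes, with coordinates $(u,x^m)$ and $(u,y^m)$. The generic part of
$D_W$ is therefore built from two type $A$ problems, coupled through
the symmetric functions of $u$. We solve the coupled problem with one
explicit family of relations, given in Lemma \ref{relation}. Gordon's
theorem shows that these relations are complete in type $A$, and we
then show that they stay complete after coupling. Theorem \ref{gordon}
is the only deep result used in the proof of Theorem \ref{main}.

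Several ingredients have precedents in type $A$. The numbers $w_i$ are
the schedule numbers of Haglund and Loehr \cite{HL}. Carlsson and
Oblomkov \cite{CO} filtered $D_{S_n}$ by monomials in one set of
variables and found the subquotients by means of affine Springer
fibres and Hessenberg varieties. We use the same idea, with a
different order and an algebraic argument. The $f_i$ have the same
shape as the relations in the cohomology of regular nilpotent
Hessenberg varieties \cite{AHHM}. In type $A$ our argument recovers
the known character of $D_{S_n}$ \cite{Ha2,HHLRU,CM}.

\subsection{}
Section \ref{group} describes the invariants of $W$. In Section
\ref{cis} we study the algebras $Q_\lambda$ and add up their
dimensions. Section \ref{straightening} gives the relations and proves
the upper bound. The coupled type $A$ problem is solved in Section
\ref{gluing}. Theorem \ref{main} is proved in Section \ref{proof} and
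Corollary \ref{growth} in Section \ref{asymp}.

\subsection{}
For a colour which is not generic we prove only an upper bound, and it
need not be attained. If $d<2n$ there are no generic colours. In
particular, the exact dimension of $D_W$ for the Weyl groups of types
$B$ and $D$ is not determined here.

\section{The group $G(m,p,n)$}\label{group}

\subsection{}\label{invariants}
Let $T$ be the group of diagonal matrices whose entries
$\zeta_1,\dots,\zeta_n$ are $m^{\mathrm{th}}$ roots of unity, so that
$G(m,1,n)=T\rtimes S_n$. Then $W$ is generated by $S_n$ and the kernel
of the character $(\zeta_1\cdots\zeta_n)^d$ of $T$. It follows that
$S^W$ is spanned by the $S_n$--orbit sums of the monomials of colour
$(sd,\dots,sd)$, for $0\le s<p$.

The invariants with $s=0$ form the algebra $(A^{\otimes n})^{S_n}$,
where $A=\C[x^m,xy,y^m]$. By Weyl's theorem on multisymmetric
polynomials \cite{We}, this algebra is generated by the power sums
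$\sum_iF(x_i,y_i)$, $F\in A$. We obtain the following lemma.

\begin{lem}
The ideal $\langle S^W_+\rangle$ is generated by
\begin{equation}\label{powersums}
\pi_r\quad(r\ge1),\qquad \sum_iu_i^rx_i^{mb},\quad
\sum_iu_i^ry_i^{mb}\quad(r\ge0,\ b\ge1),
\end{equation}
together with the orbit sums of the monomials of colour
$(sd,\dots,sd)$ for $0<s<p$.
\end{lem}

\subsection{}\label{frames}
It is convenient to separate the heights of a weight into quotients
and remainders modulo $m$. A \emph{frame} is a set $I=I_+\sqcup I_-$
of size $n$, with a total order on each of its two \emph{sides}
$I_\pm$. A \emph{level function} is an element $a\in\N^I$, where
$\N=\{0,1,\dots\}$. We write $a_\pm$ for its restrictions to the sides
and $|a|=\sum a_i$. The \emph{position} of $i$ is the pair $(a_i,i)$,
and positions on one side are ordered lexicographically. The roots of
$a$ are the $i$ with $a_i=0$, and $k=k(a)$ is their number. For a
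non-root $i$, let
\begin{align*}
U(i)&=\{\,l\text{ on the side of }i:(a_l,l)\ge(a_i,i)\,\},\\
N(i)&=\{\,j\text{ on the side of }i:(a_i-1,i)<(a_j,j)<(a_i,i)\,\}.
\end{align*}
With $R=\C[u_i:i\in I]$, define $w_i$, $f_i$ and $Q_a$ by
\eqref{fdef}, and put $P_a=R/\langle f_i:i\text{ a non-root}\rangle$.

A weight $\lambda$ is the same thing as a choice of sides, of
\emph{residues} $0\le\bar h_i<m$, and of a level function $a$, where
$h_i=ma_i+\bar h_i$. Order each side by the pairs $(\bar h_i,i)$. This
gives a frame, for which the definitions above agree with those of
Section \ref{defs}. In particular $Q_\lambda=Q_a$.

\section{Some complete intersections}\label{cis}

\subsection{}\label{ci}
Fix a frame and a level function $a$.

\begin{lem}
If some $w_i$ is zero then $P_a=Q_a=0$. Otherwise the $f_i$ and
$\pi_1,\dots,\pi_k$ form a regular sequence in $R$. In both cases
$P_a$ is a free $\C[\pi_1,\dots,\pi_k]$--module and
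$\dim Q_a=k!\prod_iw_i$.
\end{lem}

\begin{proof}
If $w_i=0$ then $f_i$ is the nonzero constant $|U(i)|$. Otherwise we
have $n$ homogeneous polynomials, of degrees $w_i$ and $1,\dots,k$ in
the $u$'s, and it is enough to show that their only common zero is the
origin.

Let $u\in\C^I$ be a common zero. We claim that each non-root $i$ has a
\emph{parent} $\phi(i)\in N(i)$ with $u_{\phi(i)}=u_i$. Argue by
descending induction on position, so that parents have been chosen for
all of $U(i)\setminus\{i\}$. Start at $l\in U(i)$ and pass repeatedly
to the parent, stopping on reaching $i$ or on leaving $U(i)$. In the
second case the last step goes from some $l'\in U(i)$ to an index of
position greater than $(a_{l'}-1,l')\ge(a_i-1,i)$. That index lies in
$N(i)$, so the term of $f_i$ indexed by $l$ vanishes. In the first
case $u_l=u_i$. Thus $f_i(u)$ is a positive integer multiple of
$\prod_{j\in N(i)}(u_i-u_j)$, which proves the claim.

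The coordinates of $u$ therefore take at most $k$ distinct values.
Since $\pi_1(u)=\dots=\pi_k(u)=0$, the Vandermonde determinant shows
that no nonzero value occurs.
\end{proof}

\subsection{}\label{sign}
Divide each side of the frame into intervals, called \emph{blocks},
and let $\Sigma$ be the group of permutations preserving every block.
Call $a$ \emph{sorted} if it is weakly decreasing on each block, and
let $\Sigma_a$ be its stabiliser. A superscript $\e$ will denote the
subspace on which $\Sigma_a$ acts by the sign character. For sorted
$a$, put
$$\Omega(a)=[k]!\prod_{i\text{ non-root}}[w_i]\
\prod_O\frac{v^{\binom{|O|}2}}{[\,|O|\,]!},$$
where $O$ runs over the orbits of $\Sigma_a$ on $I$.

Give an index of level $b$ in the block $\beta$ the \emph{letter}
$(b,\beta)$. The letters on one side are ordered lexicographically,
and we write $(b,\beta)\pm1=(b\pm1,\beta)$. An orbit
$O=\{i_0<\dots<i_{s-1}\}$ consists of all the indices with some letter
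$\omega$. Suppose $a$ is sorted and $O$ consists of non-roots. The
indices with letter $\omega-1$ come after those of $O$ in their block,
so
\begin{equation}\label{orbit}
N(i_0)=\{j:\omega-1\le\text{letter of }j<\omega\},\qquad
N(i_r)=N(i_0)\cup\{i_0,\dots,i_{r-1}\}.
\end{equation}

\begin{lem}
If $a$ is sorted then $\Sigma_a$ acts on $P_a$ and $Q_a$. When each
$u_i$ has degree one, the Hilbert series of $Q_a^\e$ in the variable
$v$ is $\Omega(a)$.
\end{lem}

\begin{proof}
By \eqref{orbit}, the sum defining $f_{i_r}$ can be extended over
$U(i_0)$ without changing it. Hence $f_{i_0},\dots,f_{i_{s-1}}$
generate the same ideal as the polynomials
$$\sum_{l\in U(i_0)}u_l^r\prod_{j\in N(i_0)}(u_l-u_j),\qquad 0\le r<s.$$
These have the same degrees, and they are $\Sigma_a$--invariant
because $U(i_0)$ and $N(i_0)$ are unions of orbits. If some $w_i$ is
zero there is nothing more to prove. Otherwise $Q_a$ is the quotient
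of $R$ by an invariant regular sequence, so the series of $Q_a^\e$ is
that of $R^\e$ multiplied by
$\prod_{r\le k}(1-v^r)\prod_i(1-v^{w_i})$. The series of $R^\e$ is
$(1-v)^{-n}\prod_Ov^{\binom{|O|}2}/[\,|O|\,]!$.
\end{proof}

\subsection{Parking functions}\label{parking}
Suppose $I_-=\emptyset$. A \emph{parking word} is a word
$\omega_1\cdots\omega_n$ in the letters such that $\omega_1$ has level
$0$, $\omega_{i+1}\le\omega_i+1$ for all $i$, and each block $\beta$
occurs $|\beta|$ times. Its levels form the area sequence of a Dyck
path, and its blocks label the rows of the path, weakly decreasing up
each column. So parking words are in bijection with the
$\Sigma$--orbits of parking functions. The multiset of letters of a
parking word is that of a unique sorted level function, which we call
its \emph{content}. Put
$$\dinv(\omega_1\cdots\omega_n)=
|\{i<j:\omega_j\le\omega_i\le\omega_j+1\}|.$$
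The next lemma is the insertion argument of \cite{HL} and
\cite{HHLRU}.

\begin{lem}
For sorted $a$, the sum of $v^{\dinv}$ over the parking words of
content $a$ is $\Omega(a)$. Consequently
$\sum_{a\text{ sorted}}\dim Q_a^\e$ is the number of $\Sigma$--orbits
of parking functions.
\end{lem}

\begin{proof}
Deleting all copies of the largest letter preserves the conditions on
$\omega_1$ and on consecutive letters. We may therefore build the
words by inserting the letters in increasing order. Suppose we insert
$s$ copies of $\omega$, and that $w$ of the letters already present
are at least $\omega-1$. The new letters must form runs placed
directly after some of these $w$ letters, or at the start of the word
if $\omega$ has level $0$. Counting these places from the right, a
letter in the $r^{\mathrm{th}}$ place adds $r-1$ to $\dinv$, and pairs
of new letters add $\binom s2$. The insertion thus contributes
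$v^{\binom s2}\qbin{w+s-1}{s}$ in positive level and
$v^{\binom s2}\qbin{w+s}{s}$ in level $0$, the brackets being Gaussian
binomial coefficients in $v$. By \eqref{orbit}, the product of these
factors is $\Omega(a)$.
\end{proof}

\subsection{Forests}\label{forests}
We now return to weights.

\begin{lem}
The sum of $\dim Q_\lambda$ over all admissible weights is
$a_{n,p}\,d^n$. If $d\ge2n$, the sum over the generic admissible
weights is $a_{n,p}\,(d-2n+1)^n$.
\end{lem}

\begin{proof}
Fix the sides and the residues. By Lemma \ref{ci}, $\dim Q_a$ counts
the ways of ordering the roots and choosing a parent in $N(i)$ for
each non-root $i$. Such a choice gives a sequence of rooted trees
whose vertex sets partition $I$, each tree lying on one side. The
trees determine $a$: roots have level $0$, and a child $i$ of $j$ has
level $a_j+1$ if $i<j$ in the frame and level $a_j$ if $i>j$. The
non-roots all receive positive level exactly when each root is greater
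than its children. Call a tree with this property \emph{good}.

Define the \emph{class} of $i$ to be
$\lfloor\bar h_i/d\rfloor\in\{0,\dots,p-1\}$. Then $s$ is bad if and
only if the positive roots have class at least $s$ and the negative
roots have class at least $p-s$. The order on each side refines the
order by class. So, by relabelling, the number of admissible sequences
of good trees depends only on the sides and classes of the indices.
Given its side and class, an index has $d$ possible residues, of which
$d-2n+1$ are generic. It remains to show that the total count, over
all choices of sides and classes, is $a_{n,p}$.

We use exponential generating functions for labelled vertices, each
carrying a class, ordered by class and then by label. Rooted trees
whose root has a prescribed class are counted by
$\theta=ze^{p\theta}$. To make a good tree with root of class less
than $s$, choose a nonempty set of vertices of class less than $s$,
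take the greatest as root and the others as its children, and attach a
set of rooted trees to each child. Such trees are counted by
$$\sum_{r\ge1}\frac{(sz)^r}{r!}e^{(r-1)p\theta}
=e^{-p\theta}(e^{s\theta}-1).$$
Good trees with root of class at least $p-i$ are therefore counted by
$1-e^{-i\theta}$. Hence $H(i,j)$ counts the sequences in which the
positive roots have class at least $p-i$ and the negative roots have
class at least $p-j$.

All sequences are counted by $H(p,p)$, those for which $s$ is bad by
$H(p-s,s)$, and those for which $s$ and $s+1$ are both bad by
$H(p-s-1,s)$. The bad integers of a sequence form an interval, and a
nonempty interval has one more element than it has consecutive pairs.
So \eqref{egf} counts the admissible sequences.
\end{proof}

\section{Straightening}\label{straightening}

\subsection{}\label{relation}
To a frame $I$ we attach the rings
$$B_I=R[Y_i:i\in I]\Big/\Big\langle\sum_{i\in I_+}u_i^rY_i^b,\
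\sum_{i\in I_-}u_i^rY_i^b\ :\ r\ge0,\ b\ge1\Big\rangle,\qquad
\bar B_I=B_I/\langle\pi_1,\pi_2,\dots\rangle .$$
Then $B_I=B_{I_+}\otimes B_{I_-}$, and $\bar B_I=D_{S_n}$ if one side
is empty. Write $Y^a=\prod_iY_i^{a_i}$ and $Y_J=\prod_{j\in J}Y_j$.

\begin{lem}
Let $a$ be a level function, let $U$ be a set of non-roots on one side
$I_\pm$, and let $F\in R[\xi]$. Then in $B_I$,
\begin{equation}\label{key}
\sum_{l\in U}F(u_l)\,Y^a=\sum_{j\in I_\pm\setminus U}F(u_j)
\sum_{\emptyset\ne J\subset U}(-Y_j)^{|J|}\,\frac{Y^a}{Y_J}.
\end{equation}
\end{lem}

\begin{proof}
Since $Y_U$ divides $Y^a$, the expression
$$\Phi(\eta)=Y^a\prod_{l\in U}\Big(1-\frac{\eta}{Y_l}\Big)-Y^a
=\sum_{\emptyset\ne J\subset U}(-\eta)^{|J|}\,\frac{Y^a}{Y_J}$$
is a polynomial in $\eta$ and the $Y_i$, and it is divisible by
$\eta$. Hence $\sum_{j\in I_\pm}F(u_j)\Phi(Y_j)=0$ in $B_I$. Now use
$\Phi(Y_l)=-Y^a$ for $l\in U$.
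\end{proof}

\subsection{Two orders}\label{orders}
For distinct level functions $a',a$ on a single side, write
$a'\prec a$ if either $|a'|<|a|$, or $|a'|=|a|$ and the least position
occupied in exactly one of $a,a'$ is occupied in $a$. This is a total
order. On $\N^I$, define the total order $\prec$ by comparing first
$|a|$, then $a_+$, and then $a_-$. Every element has finitely many
predecessors.

We also write $a'\trianglelefteq a$ if on each side
$|a'_\pm|=|a_\pm|$ and $a'_\pm\preceq a_\pm$. This partial order is
refined by $\prec$. Directly from the definition,
\begin{equation}\label{least}
\text{if $a'\trianglelefteq a$, the least position on each side is at
least as large in $a'$ as in $a$.}
\end{equation}
If $i<j$ lie in one block and $a_i<a_j$, then exchanging $a_i$ and
$a_j$ vacates $(a_i,i)$, which is the least position affected. So the
sorted element of the orbit $\Sigma a$ is $\trianglelefteq a$.

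\begin{lem}
The following hold in $B_I$.
\begin{enumerate}
\item $f_iY^a\in\sum_{a'\vartriangleleft a}RY^{a'}$ for each non-root
$i$ of $a$.
\item $\pi_rY^a\in\sum_{s=1}^{k(a)}\pi_sRY^a$ for every $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $U=U(i)$ and $F=\prod_{j\in N(i)}(\xi-u_j)$ in
\eqref{key}. The left hand side is $f_iY^a$. On the right, only the
$j$ with $(a_j,j)<(a_i-1,i)$ contribute. The monomial
$Y_j^{|J|}Y^a/Y_J$ has $j$ in a higher position than before, and has
each $l\in J$ in position $(a_l-1,l)\ge(a_i-1,i)$. So $(a_j,j)$ is the
least position affected, and it has been vacated.

For (2), let $r>k=k(a)$ and take
$F=\xi^{r-k}\prod_{j\text{ root}}(\xi-u_j)$, the product being over
the roots on both sides. Apply \eqref{key} on each side, with $U$ the
set of all non-roots of that side. The right hand sides vanish. Since
$F(u_j)=0$ for every root $j$, we get $\sum_{i\in I}F(u_i)Y^a=0$. But
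$\sum_iF(u_i)$ is $\pi_r$ plus an $R$--linear combination of
$\pi_{r-k},\dots,\pi_{r-1}$, so (2) follows by induction on $r$.
\end{proof}

\subsection{The upper bound}\label{upper}
Order the weights first by their total height $\sum h_i$, then by
their sides and residues in any fixed way, and then by applying
$\prec$ to their level functions. Filter $D_W$ by the images of the
$R$--modules $\sum_{\lambda'\le\lambda}Rz^{\lambda'}$.

\begin{prop}
For all $m,p,n$, the subquotient of $D_W$ at $\lambda$ is a quotient
of $Q_\lambda$. It is zero if $\lambda$ is not admissible.
\end{prop}

\begin{proof}
The $\pi_r$ vanish in $D_W$. Let $i$ be a non-root, say on the
positive side. Repeat the proofs of Lemmas \ref{relation} and
\ref{orders}(1) with $z^\lambda$ in place of $Y^a$ and $x_j^m$ in
place of $Y_j$. By \eqref{powersums} this is valid in $D_W$, provided
that $j$ now runs over both sides. The only new terms are
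$R$--multiples of $x_j^{m|J|}z^\lambda/\prod_{l\in J}x_l^m$ with $j$
on the negative side. Since $h_j=|\lambda_j+\frac12|-\frac12$, the
height of $j$ in such a term has increased by less than $m|J|$, while
each $l\in J$ has lost height $m$. So the new terms have smaller total
height, and $f_i$ kills the subquotient. The negative side is treated
in the same way, using $y_j^m$.

Now let $s$ be bad for $\lambda$. Let $\nu$ be the weight equal to
$sd$ on the positive side of $\lambda$ and to $sd-m$ on its negative
side. Then $\lambda-\nu$ has the same sides as $\lambda$, and
$z^\lambda=z^\nu z^{\lambda-\nu}$. By Lemma \ref{invariants},
\begin{equation}\label{badrel}
\sum_{\nu'\in S_n\nu}z^{\nu'}z^{\lambda-\nu}=0\quad\text{in }D_W.
\end{equation}
If $\nu'\neq\nu$ then, for some $j$, the numbers $\nu'_j$ and
$\lambda_j-\nu_j+\frac12$ have opposite signs. As
$\sum|\nu'_j|=\sum|\nu_j|$, the weight $\lambda-\nu+\nu'$ then has
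smaller total height than $\lambda$. So the subquotient at $\lambda$
is zero.
\end{proof}

\section{Coupling two planes}\label{gluing}

\subsection{}\label{basis}
Fix a frame $I$ and a block group $\Sigma$, and let
$\ee=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\e(\sigma)\sigma$. For each
sorted $a$, choose a set $\mathcal B_a\subset R^\e$ of homogeneous
polynomials which maps bijectively to a basis of $Q_a^\e$. This
section proves the following theorem.

\begin{thrm}
The elements $\ee(bY^a)$, with $a$ sorted and $b\in\mathcal B_a$, form
a basis of $\ee\bar B_I$. For every level function $a$, the subspace
$\ee(RY^a)$ lies in the span of the basis elements indexed by sorted
$a'\trianglelefteq a$.
\end{thrm}

\subsection{Spanning}\label{spanning}
Suppose $a$ is not sorted. Since $\ee\sigma=\e(\sigma)\ee$, we have
$\ee(RY^a)=\ee(RY^{a'})$, where $a'\vartriangleleft a$ is the sorted
rearrangement of $a$. If $a$ is sorted, averaging over $\Sigma_a$
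gives $\ee(RY^a)=\ee(R^\e Y^a)$. By Lemma \ref{orders}(1), if $b$ lies
in the ideal generated by the $f_i$ then
$\ee(bY^a)\in\sum_{a'\vartriangleleft a}\ee(RY^{a'})$. These
statements hold already in $B_I$. In $\bar B_I$ the $\pi_r$ vanish as
well, so induction on $a$ proves the second assertion of Theorem
\ref{basis}. It remains to prove linear independence.

\subsection{One plane}\label{oneplane}
Suppose $I_-=\emptyset$, so that $\bar B_I=D_{S_n}$. By Theorem
\ref{gordon}, $\dim\ee\bar B_I$ is at least the number of
$\Sigma$--orbits of parking functions. By Lemma \ref{parking}, this is
the size of our spanning set. So Theorem \ref{basis} holds for every
frame with one side, in every rank.

We use this to describe $B_I$ itself, for an arbitrary frame. Put
$$M_a=\sum_{a'\preceq a}\ee(RY^{a'})\subset\ee B_I,\qquad
M_{\prec a}=\sum_{a'\prec a}\ee(RY^{a'}).$$
These are modules over the algebra
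$\Lambda=\C[\pi_1,\dots,\pi_n]$ of symmetric polynomials in $u$.

\begin{lem}
If $a$ is not sorted then $M_a=M_{\prec a}$. If $a$ is sorted then
$b\mapsto\ee(bY^a)$ induces an isomorphism of $\Lambda$--modules
$P_a^\e\to M_a/M_{\prec a}$.
\end{lem}

\begin{proof}
By Section \ref{spanning}, only injectivity needs proof. Suppose first
that $I_-=\emptyset$. Let $b\in R^\e$ be homogeneous with
$\ee(bY^a)\in M_{\prec a}$, and choose $r\ge\deg b$.

Form a larger frame $\tilde I$, still with one side, by adjoining $r$
new indices smaller than all the old ones, each in a block of its own.
Denote the new variables by $u',Y'$, and extend $a$ by zero to a level
function $\tilde a$. No new index lies in any $N(i)$, so $\tilde a$
has the same polynomials $f_i$ as $a$, and it has $k+r$ roots.

Consider the identity expressing $\ee(bY^a)\in M_{\prec a}$. We may
take it to be homogeneous of degree $|a|$ in $Y$. In $B_{\tilde I}$,
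each defining relation of $B_I$ holds modulo the ideal generated by
the $Y'$. A monomial of degree $|a|$ which involves some $Y'$ precedes
$\tilde a$, because the new indices occupy the least possible
positions in $\tilde a$. Also, $a'\prec a$ implies
$\tilde a'\prec\tilde a$. Therefore
$\ee(bY^{\tilde a})\in M_{\prec\tilde a}$. Theorem \ref{basis} for
$\tilde I$ now shows that $b$ is zero in $Q_{\tilde a}$, that is,
$$b\in\langle f_i,\ \pi_s(u)+\pi_s(u')\ (1\le s\le k+r)\rangle
\subset R[u'].$$
Since $\deg b\le r$, only the generators with $s\le r$ are needed.
After averaging over permutations of $u'$, the coefficients lie in the
polynomial ring $R[\pi_1(u'),\dots,\pi_r(u')]$. Substituting
$-\pi_s(u)$ for $\pi_s(u')$ gives $b\in\langle f_i\rangle\subset R$,
as required.

For a frame with one side, we have shown that $\ee B_I$ has a basis
consisting of the $\ee(bY^a)$, where $a$ is sorted and $b$ runs over a
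lift of a basis of $P_a^\e$. For a general frame, $\ee B_I$ and
$P_a^\e$ are the tensor products of the corresponding objects for the
two sides. The products of these basis elements are therefore linearly
independent. By Section \ref{spanning}, $M_{\prec a}$ is spanned by
the products indexed by $a'\prec a$, and injectivity follows.
\end{proof}

\subsection{Proof of Theorem \ref{basis}}
We have $\ee\bar B_I=\ee B_I/\Lambda_+\ee B_I$. The point is that
passing to this quotient creates no relations between different
subquotients of the filtration. Let $a$ be sorted, let $k=k(a)$, and
let $\mathfrak p=\langle\pi_1,\dots,\pi_k\rangle\subset\Lambda$. Since
$\ee$ commutes with $\Lambda$, Lemma \ref{orders}(2) gives
\begin{equation}\label{reduce}
\Lambda_+M_a=\Lambda_+M_{\prec a}+\mathfrak pM_a .
\end{equation}
By Lemmas \ref{oneplane} and \ref{ci}, $M_a/M_{\prec a}$ is a direct
summand of a free $\C[\pi_1,\dots,\pi_k]$--module. So
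$M_{\prec a}$ is a direct summand of $M_a$ over this ring, and
$\mathfrak pM_a\cap M_{\prec a}=\mathfrak pM_{\prec a}$. Together with
\eqref{reduce}, this gives
$\Lambda_+M_a\cap M_{\prec a}=\Lambda_+M_{\prec a}$. Equation
\eqref{reduce} also shows that
$P_a^\e/\Lambda_+P_a^\e=P_a^\e/\mathfrak pP_a^\e=Q_a^\e$. We obtain an
exact sequence
$$0\to M_{\prec a}/\Lambda_+M_{\prec a}\to M_a/\Lambda_+M_a\to
Q_a^\e\to0 .$$
By induction, the elements $\ee(bY^{a'})$ with $a'\preceq a$ sorted
and $b\in\mathcal B_{a'}$ form a basis of $M_a/\Lambda_+M_a$. The
direct limit of these spaces is $\ee\bar B_I$, and the theorem
follows. $\Box$

\section{The generic part of the diagonal coinvariants}\label{proof}

\subsection{}\label{split}
Fix a generic colour $c$. A choice of sides
$\{1,\dots,n\}=I_+\sqcup I_-$ then determines the residues, and hence
a frame $I$. Let $\lambda^I$ be the weight of colour $c$ with these
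sides and with all levels zero. Put $Y_i=x_i^m$ for $i\in I_+$ and
$Y_i=y_i^m$ for $i\in I_-$. The monomials $z^\lambda$ of colour $c$
with these sides are exactly the $z^{\lambda^I}Y^a$. Call $a$
admissible if the corresponding weight is admissible, and let
$K_I\subset\bar B_I$ be the sum of the $RY^a$ with $a$ not admissible.

\begin{prop}
Multiplication by the monomials $z^{\lambda^I}$ induces an isomorphism
of $R$--modules
$$\bigoplus_I\bar B_I/K_I\ \longrightarrow\ D_W(c),$$
where the sum is over the $2^n$ choices of sides.
\end{prop}

\begin{proof}
Modulo the $\pi_r$ we have $\prod_j(\xi-u_j)=\xi^n$. So $u_i^n=0$ both
in $D_W$ and in $\bar B_I$, and we may work in
$\bar S=S/\langle u_1^n,\dots,u_n^n\rangle$. The part of $\bar S$ of
colour $c$ is
\begin{equation}\label{sectors}
\bigoplus_Iz^{\lambda^I}\,R[Y]/\langle u_1^n,\dots,u_n^n\rangle .
\end{equation}
The relations in colour $c$ are $R$--linear combinations of products
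of a generator from Lemma \ref{invariants} with a monomial $z^\mu$.
All the weights $\nu$ occurring in these generators lie in $d\Z^n$, so
$\mu$ is generic. If $\mu_i$ and $\nu_i$ have opposite signs, then
$z^\nu z^\mu$ is divisible by $u_i$ to the power
$\min(|\mu_i|,|\nu_i|)\ge n$. Hence in $\bar S$,
\begin{equation}\label{product}
z^\nu z^\mu=\begin{cases}z^{\nu+\mu}&\text{if $\nu_i\mu_i\ge0$ for all
$i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

By \eqref{product}, the generators \eqref{powersums} preserve each
summand of \eqref{sectors}. They act on it as $\pi_r$,
$\sum_{i\in I_+}u_i^rY_i^b$ and $\sum_{i\in I_-}u_i^rY_i^b$
respectively. These are the relations of $\bar B_I$.

Now let $\nu$ have colour $(sd,\dots,sd)$ with $0<s<p$. Each entry of
$\nu$ is at least $sd$ or at most $sd-m$. So whenever the product
\eqref{product} is nonzero, $s$ is bad for $\nu+\mu$. Conversely, let
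$\lambda$ have colour $c$ and let $s$ be bad for it. By
\eqref{product}, the only term of \eqref{badrel} which survives in
$\bar S$ is $z^\lambda$. The remaining generators therefore contribute
exactly the subspaces $K_I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) follows from Proposition \ref{upper} and Lemma \ref{forests}.

Let $c$ be generic, let $I$ be as in Section \ref{split}, and choose
any blocks for $I$ on which the residues are constant. By
\eqref{least}, if $a$ is not admissible and $a'\trianglelefteq a$,
then $a'$ is not admissible. So by Theorem \ref{basis}, $\ee K_I$ is
spanned by the basis elements indexed by non-admissible level
functions. It follows that
\begin{equation}\label{finalbasis}
\{\ee(bY^a):a\text{ sorted and admissible},\ b\in\mathcal B_a\}
\quad\text{is a basis of }\ee(\bar B_I/K_I).
\end{equation}
Take first all blocks to be singletons. Then \eqref{finalbasis} and
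Proposition \ref{split} give $\dim D_W(c)=\sum\dim Q_\lambda$, summed
over the admissible weights of colour $c$. So for these weights the
surjections of Proposition \ref{upper} are isomorphisms. With Lemma
\ref{ci} this proves (3), and (2) follows from Lemma \ref{forests}.

Finally, let $\Sigma$ be a Young subgroup fixing $c$. It permutes the
summands in Proposition \ref{split}. Each orbit contains exactly one
choice of sides in which the positive side comes first in every block.
For this choice, the intersections of the blocks with the sides are
intervals of the frame, and the corresponding block group is the
stabiliser of the summand. This stabiliser fixes $z^{\lambda^I}$. By
Frobenius reciprocity, the $\Sigma$--alternating subspace of $D_W(c)$
is the direct sum of the spaces $z^{\lambda^I}\ee(\bar B_I/K_I)$ for
these choices of sides. Part (4) now follows from \eqref{finalbasis}
and Lemma \ref{sign}, since $u_i$ has bidegree $(1,1)$. $\Box$

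\subsection{The case $p=1$}\label{nabla}
The character can be written compactly with symmetric functions. Take
an alphabet $Z_c$ for each $c\in\Z/m$. The Frobenius series of a
bigraded $G(m,1,n)$--module is characterised as follows: its scalar
product with $\prod_\beta e_{|\beta|}[Z_{c_\beta}]$ is the Hilbert
series of the $\Sigma$--alternating subspace of colour $c$. Here
$\beta$ runs over the blocks of $\Sigma$, and $c_\beta$ is the value
of $c$ on $\beta$.

Let $\mathcal E_{r,k}[Z;q,t]$ be the part of the combinatorial sum of
\cite{HHLRU} which comes from parking functions of length $r$ with $k$
cars on the diagonal, with $q$ recording dinv and $t$ recording area.
Put $\mathcal E_{0,0}=1$. The compositional shuffle theorem
\cite{HMZ,CM} identifies $\mathcal E_{r,k}$ with the symmetric
function $\nabla E_{r,k}$.

\begin{cor}
For $W=G(m,1,n)$, the bigraded Frobenius series of $D_W^{\gen}$ is
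$$\sum_{r+r'=n}\ \sum_{k,k'}\qbin{k+k'}{k}\,
\mathcal E_{r,k}\Big[\sum_{c=n}^{m-n}q^cZ_c;\,qt,\,q^m\Big]\,
\mathcal E_{r',k'}\Big[\sum_{c=n}^{m-n}t^{m-c}Z_c;\,qt,\,t^m\Big].$$
\end{cor}

\begin{proof}
By the superisation formula of \cite{HHLRU}, the scalar product of
$\mathcal E_{r,k}[Z;v,\tau]$ with $\prod_\beta e_{|\beta|}$ is the sum
of $v^{\dinv}\tau^{|a|}$ over the parking words whose content $a$ has
$k$ roots. By Lemma \ref{parking}, this equals
$\sum_a\tau^{|a|}\Omega(a)$, summed over the sorted $a$ with $k$
roots. If a sorted level function has $k$ positive and $k'$ negative
roots, then $\Omega(a)=\qbin{k+k'}{k}\Omega(a_+)\Omega(a_-)$. The
formula is therefore a restatement of Theorem \ref{main}(4).
\end{proof}

\section{Growth with the rank}\label{asymp}

\subsection{}\label{pole}
Write $a_n=a_{n,1}$.

\begin{lem}
As $n\to\infty$,
$$a_n\sim\frac{1-\log2}{\log2}\Big(\frac2{\log2}\Big)^nn!\ \sim\
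\frac{1-\log2}{\log2}\sqrt{2\pi n}\,\rho^nn^n .$$
\end{lem}

\begin{proof}
For $p=1$ the series \eqref{egf} is $1/(1-2V)$, where
$V=1-e^{-\theta}$ and $\theta=ze^\theta$. The series $V$ converges for
$|z|<1/e$. It counts good trees, so its coefficients in positive
degree are all positive. We have $2V=1$ when $\theta=\log2$, which
happens at $z_0=\frac12\log2<1/e$. Hence $z_0$ is a simple pole of
$1/(1-2V)$, and it is the only singularity with $|z|\le z_0$. From
$z\theta'=\theta/(1-\theta)$ we get $2z_0V'(z_0)=\log2/(1-\log2)$.
This gives the first estimate, and Stirling's formula gives the
second.
\end{proof}

\subsection{}\label{allp}
Theorem \ref{main}(2) gives no lower bound when $d$ is small. The
following observation covers this case.

\begin{lem}
For $n\ge3$ and every $p$ dividing $m$,
$\ \dim D_{G(m,p,n)}\ge\binom{m+1}2\dim D_{G(m,1,n-2)}$.
\end{lem}

\begin{proof}
Define a surjection from $S$ onto
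$D_{G(m,1,n-2)}\otimes\C[\xi,\eta]/\langle\xi,\eta\rangle^m$ by
sending $(x_{n-1},y_{n-1})$ to $(\xi,0)$ and $(x_n,y_n)$ to
$(0,\eta)$. It kills the generators \eqref{powersums}. A monomial of
colour $(sd,\dots,sd)$ with $0<s<p$ is sent either to zero or to a
multiple of $\xi^{sd}\eta^{m-sd}=0$. By Lemma \ref{invariants}, the
map factors through $D_{G(m,p,n)}$.
\end{proof}

\subsection{Proof of Corollary \ref{growth}}
For (1) we use the Shephard--Todd classification \cite{ST}. The
finitely many exceptional groups only affect the constant. For cyclic
groups $\dim D_W=g+1$, and for symmetric groups $\dim D_W=(g+1)^n$ by
\cite{Ha2} or Section \ref{oneplane}. There remain the groups
$W=G(m,p,n)$ with $m,n\ge2$. Here $N=m\binom n2+n(d-1)$, so
$$m(n-1)\le g+1=m(n-1)+2d-1\le m(n+1),$$
and therefore $\frac14m^nn^n\le(g+1)^n\le e\,m^nn^n$. The ring $D_W$
is a quotient of $D_{G(m,1,n)}$, so $\dim D_W\le a_nm^n$ by Theorem
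\ref{main}(1). Now (1) follows from Lemma \ref{pole}.

If $p=1$ and $m\ge4n^2$, then Theorem \ref{main}(2) gives
$\dim D_W\ge a_n(m-2n+1)^n\ge\frac12a_nm^n$, and (2) follows in the
same way.

Finally, for $n\ge3$ and $m\ge2n$, Lemma \ref{allp} and Theorem
\ref{main} give
$$\tfrac12m^2a_{n-2}(m-2n+5)^{n-2}\le\dim D_{G(m,p,n)}\le a_nm^n .$$
If $n\to\infty$ and $m/n\to\infty$, the $n^{\mathrm{th}}$ roots of
both bounds are asymptotic to $\rho mn$, while $g+1\sim mn$. This
proves (3). $\Box$

\end{document}
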